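\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\wt}{\widetilde}

\title{Junction of two 1-dimensional periodic potentials:\\
a short proof by exchanging half-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $T$ be the Schr\"odinger operator on the line whose potential is one
periodic function for $x<0$ and another one for $x>0$, and let $\wt T$ be the
junction of the same potentials in the opposite order. We give a short proof of
Korotyaev's theorem on the spectrum and the resonances of $T$.
i) The discreteness of the spectrum in the gaps and the eigenvalue bound come
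from one inequality for $T\oplus\wt T$. It yields more than was stated before:
$T$ and $\wt T$ together have at most two eigenvalues in a gap.
ii) One formula continues the resolvent to all sheets and locates its poles.
iii) The same formula gives the asymptotics of eigenvalues and resonances for a
small dislocation.
\end{abstract}

\section{Introduction}

Let $p_1$ and $p$ be real locally integrable functions with periods $\tau>0$
and $1$. Fix $t\in\R$, put $p_2=p(\cdot+t)$, and let $\chi_\pm$ be the indicator
of $\R_\pm$. We study the operators $T=-\frac{d^2}{dx^2}+q$ and
$\wt T=-\frac{d^2}{dx^2}+\wt q$ in $L^2(\R)$ with the biperiodic potentials
\begin{equation}\label{q}
q=\chi_-p_1+\chi_+p_2,\qquad \wt q=\chi_-p_2+\chi_+p_1 .
\end{equation}
Let $H_j=-\frac{d^2}{dx^2}+p_j$, $j=1,2$, be the two Hill operators, and set
$\Sigma_j=\sigma(H_j)$, $\Sigma=\Sigma_1\cup\Sigma_2$. A gap is a component of
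$\R\setminus\Sigma$, and $\#(T,\gamma)$ is the number of eigenvalues of $T$ in a
gap $\gamma$. Two junctions have their own names: the \emph{dislocation}
$p_1=p$, and the \emph{half-solid} $p_1=s={\rm const}$.

The main theorem on such operators is Theorem 2.1 of Korotyaev [K]. It says that
\begin{equation}\label{spec}
\sigma(T)=\sigma_{ac}(T)\cup\sigma_d(T),\quad \sigma_{ac}(T)=\Sigma,\quad
\sigma_{sc}(T)=\emptyset,\quad \sigma_p(T)=\sigma_d(T)\subset\R\setminus\Sigma,
\end{equation}
and $\#(T,\gamma)\le2$. It also continues the resolvent to a surface with two or
four sheets, and identifies the eigenvalues of $T$ with the second-sheet
resonances of $\wt T$. This paper contains:

\smallskip\noindent
{\it i) a short proof of that theorem in full, with the stronger bound}
\begin{equation}\label{two}
\#(T,\gamma)+\#(\wt T,\gamma)\le 2\quad\text{\it for each gap }\gamma;
\end{equation}
{\it ii) as an application, a short proof of the dislocation asymptotics
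{\rm [K, Theorem 2.4]}.}
\smallskip

\noindent The other theorems of [K] are not treated here.

The proof has two steps. First, we consider $T$ and $\wt T$ together. Exchanging
their right half-lines gives back $H_1$ and $H_2$, and the exchange respects the
operator domains as soon as two linear conditions hold at $x=0$. This gives
\eqref{two} and the discreteness of the spectrum in the gaps. Second, we write
the Green function with nonvanishing eigenvectors of the monodromy matrices in
place of Weyl functions. Its numerator is then holomorphic and nonzero at every
point of the surface. So sheets, band edges and Dirichlet eigenvalues need no
separate treatment.

The proof in [K] uses Krein's theory of extensions, Zheludev's description of
the half-line spectra, Weyl's theorem on the essential spectrum, and three
continuation lemmas, one for each unphysical sheet. Hempel and Kohlmann [HK] also
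find the essential spectrum of a dislocation by decoupling and Weyl's theorem.
Dohnal, Plum and Reichel [DPR] and Felbacq [F] count eigenvalues for even media
through the monotonicity of Pr\"ufer angles. None of these tools is needed below.

Several of our ingredients are borrowed. The norm inequality in
Lemma~\ref{swap} is the one behind Krein's theorem on gaps [Kr]; what we add is
to apply it to $T\oplus\wt T$ and $H_1\oplus H_2$. Aizenman, Schanz, Smilansky
and Warzel [ASSW] compare the spectra of quantum graphs after a similar
reconnection of edges. Describing interface states as coincidences of lines of
Cauchy data is standard, see Gontier [G] and [F]. For dislocations, \eqref{two}
follows from [K1] and [K]; we have not seen it stated for a general junction. For
the absence of singular continuous spectrum see also Davies and Simon [DS].

\section{Main results}

We use the following textbook facts, see [W], [BES]. Each of the four operators
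is self-adjoint on its maximal domain. This consists of those $y\in L^2(\R)$ for
which $y,y'$ are locally absolutely continuous and the differential expression
belongs to $L^2(\R)$.

The \emph{data} of a function $y$ are the vector $(y(0),y'(0))\in\C^2$. The
monodromy matrix $M_j(\lambda)$ maps the data of a solution of
\begin{equation}\label{hill}
-y''+p_jy=\lambda y
\end{equation}
to the data of $y(\cdot+\tau_j)$, where $\tau_1=\tau$, $\tau_2=1$. It is entire
and $\det M_j=1$. With $\Delta_j=\frac12\operatorname{Tr}M_j$ one has
$\Sigma_j=\{\lambda\in\C:\Delta_j(\lambda)\in[-1,1]\}$. This set is a locally
finite union of nondegenerate closed intervals and is bounded below. The zeros of
$\Delta_j^2-1$ are simple at the boundary points of $\Sigma_j$ and double
elsewhere.

For $\lambda\in\Sigma_j$ both eigenvalues of $M_j$ have modulus one. For
$\lambda\notin\Sigma_j$ they are $\rho_j$ and $\rho_j^{-1}$, with $|\rho_j|<1$.
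The function $\rho_j=\Delta_j-\sqrt{\Delta_j^2-1}$ branches exactly at
$\partial\Sigma_j$, and it turns into $\rho_j^{-1}$ when continued across
$\Sigma_j$. Let $\Lambda$ be the connected Riemann surface of the pair
$(\rho_1,\rho_2)$, branch points included. Its sheets
$\Lambda^{(1)},\dots,\Lambda^{(4)}$ are copies of $\C\setminus\Sigma$, on which
the pair takes the values
\begin{equation}\label{sheets}
(\rho_1,\rho_2),\qquad(\rho_1^{-1},\rho_2^{-1}),\qquad
(\rho_1^{-1},\rho_2),\qquad(\rho_1,\rho_2^{-1}).
\end{equation}
If $\Sigma_1=\Sigma_2$, only the first two sheets occur. Otherwise
$\partial\Sigma_1\ne\partial\Sigma_2$, so some loop inverts just one of the
$\rho_j$. The other one also has a branch point, and hence all four sheets occur.
This is the energy surface of [K].

From now on $\lambda,\rho_1,\rho_2$ are holomorphic functions on $\Lambda$, and
$\lambda^{(m)}$ is the point of $\Lambda^{(m)}$ over $\lambda$. For
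$0\ne\eta\in C_0^\infty(\R)$ put $A=\eta(T-\lambda)^{-1}\eta$ on $\Lambda^{(1)}$.
A \emph{resonance} of $T$ is a pole of the continuation of $A$ on one of the
other sheets. Resonances of $\wt T$ are defined in the same way, on the same
surface.

\begin{theorem}\label{main}
Let $q,\wt q$ be given by \eqref{q}. Then

\noindent i) The relations \eqref{spec} and \eqref{two} hold.

\noindent ii) The operator-valued function $A$ extends meromorphically to
$\Lambda$, and its poles do not depend on $\eta$. A number
$\lambda\in\C\setminus\Sigma$ is an eigenvalue of $T$ if and only if
$\lambda^{(2)}$ is a resonance of $\wt T$.

\noindent iii) For a dislocation, $\Lambda$ is the two-sheeted surface of the
Hill operator. For a half-solid with $p\not\equiv s$, it has four sheets.
\end{theorem}

\noindent{\it Remark.} 1) The roles of $T$ and $\wt T$ can be exchanged. So the
second-sheet resonances of $T$ are real, and a gap carries at most two
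eigenvalues and second-sheet resonances in total.
2) If $p_1,p_2$ are even, then $\wt T$ is the mirror image of $T$, and
\eqref{two} gives $\#(T,\gamma)\le1$.

\medskip
For the application, write the gaps of $H=-\frac{d^2}{dx^2}+p$ as
$(-\infty,\alpha_0^+)$ and $\gamma_n=(\alpha_n^-,\alpha_n^+)$, $n\ge1$, where
$\gamma_n$ may be empty. Let $\Delta$ be the half-trace of its monodromy matrix.
Fix an endpoint $\alpha=\alpha_n^\pm$ of a gap $\gamma_n\neq\emptyset$. Let $\Psi$
be a real solution at $\lambda=\alpha$ with $\Psi(x+1)=(-1)^n\Psi(x)$ and
$\int_0^1\Psi^2=1$; it is unique up to sign. Put
\[
\beta=\sqrt{2|\Delta'(\alpha)|}>0,\qquad
L(x)=\mp\bigl[\Psi'(x)^2-(p(x)-\alpha)\Psi(x)^2\bigr].
\]
Here $|\Delta'(\alpha)|$ is the modulus of the effective mass at $\alpha$.

\begin{theorem}\label{disl}
Let $p_1=p\in L^2(\T)$, $\T=\R/\mathbb Z$. There is a real absolutely continuous
function $z(t)$, $|t|<\varepsilon$, with $z(0)=0$ and
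$z'\in L^2(-\varepsilon,\varepsilon)$, such that $\alpha\mp z(t)^2\in\gamma_n$ is
an eigenvalue of $T$ if $z(t)>0$, and a second-sheet resonance if $z(t)<0$.
As $t\to0$,
\begin{equation}\label{as1}
z(t)=\frac\beta2\int_0^tL(x)\,dx+O(|t|^{3/2}).
\end{equation}
If $\alpha$ is a Dirichlet eigenvalue on $[0,1]$, that is $\Psi(0)=0$, then
\begin{equation}\label{as2}
z(t)=\mp\frac\beta2\Psi'(0)^2\,t+O(|t|^{5/2}).
\end{equation}
If $p$ is real analytic, so is $z$.
\end{theorem}

\noindent{\it Remark.} In [K] the remainder in \eqref{as2} is $O(t^2)$.

\section{Hill operator and translations}

\begin{lemma}\label{bloch}
i) For $\lambda\in\Sigma_j$, no nonzero solution of \eqref{hill} lies in
$L^2(\R_+)$ or in $L^2(\R_-)$. On $\Lambda^{(1)}$, a solution lies in
$L^2(\R_\pm)$ if and only if its data belong to $\ker(M_j-\rho_j^{\pm1})$.

\noindent ii) Near each point of $\Lambda$ there are holomorphic nowhere zero
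vectors $e_j^\pm$ with $M_je_j^\pm=\rho_j^{\pm1}e_j^\pm$. Each is unique up to a
holomorphic nowhere zero factor.
\end{lemma}

\begin{proof}
i) All norms on the two-dimensional space of solutions are equivalent. So the
solution with data $v$ lies in $L^2(\R_\pm)$ if and only if
$\sum_{k\ge0}|M_j^{\pm k}v|^2<\infty$. These $v$ form an invariant subspace of
$M_j^{\pm1}$. It contains an eigenvector exactly when the eigenvalue has modulus
less than one, and the claim follows.

ii) Let $(\vartheta_j,\varphi_j)$ be the first row of $M_j$. The vector
$(\varphi_j,\rho_j^{\pm1}-\vartheta_j)$ solves the eigenvalue equation. It is not
identically zero, since $\varphi_j$ vanishes only at Dirichlet eigenvalues. Divide
it by the highest possible power of a local parameter. Two such vectors are
parallel off the discrete set where $\rho_j^2=1$, and hence everywhere.
\end{proof}

The next lemma is Borg's theorem [B], and it is used only for the half-solid. We
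include a proof, which follows Hochstadt's idea of translating the Dirichlet
problem [H].

\begin{lemma}\label{borg}
If $\sigma(H)=[s,\infty)$, then $p=s$ almost everywhere.
\end{lemma}

\begin{proof}
Let $D(\lambda,x)=y(x+1)$, where $-y''+py=\lambda y$, $y(x)=0$, $y'(x)=1$. It is
classical that $D(\cdot,x)$ is entire of order $\frac12$, that
$D(-k^2,x)\sim k^{-1}\sinh k$ as $k\to+\infty$, and that its zeros are simple,
one in each $[\alpha_n^-,\alpha_n^+]$, $n\ge1$, and none elsewhere. Here these
intervals are points. So $D$ is independent of $x$ by Hadamard's factorization.
At $\lambda=s=\alpha_0^+$ there is a positive 1-periodic solution $u$, and
reduction of order gives $D(s,x)=u(x)^2\int_0^1u^{-2}$. Thus $u$ is constant,
and $p=s$.
\end{proof}

\section{Biperiodic potentials}

\begin{lemma}\label{swap}
The spectral subspace of $S=T\oplus\wt T$ for any interval $(c-r,c+r)$ disjoint
from $\Sigma$ has dimension at most two.
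\end{lemma}

\begin{proof}
Otherwise it contains a pair $F=(f,g)\ne0$ with $f(0)=g(0)$ and $f'(0)=g'(0)$.
Exchange the right halves by the unitary map
\[
U(f,g)=(\chi_-f+\chi_+g,\ \chi_-g+\chi_+f).
\]
The values and derivatives match at $0$. Hence $UF$ lies in the domain of
$S_0=H_1\oplus H_2$, and $S_0UF=USF$ by \eqref{q}. Since $\sigma(S_0)=\Sigma$, the
spectral theorem gives the contradiction
\[
r\|F\|\le\|(S_0-c)UF\|=\|(S-c)F\|<r\|F\|.\qedhere
\]
\end{proof}

Near a point of $\Lambda$, let $\psi_+$ and $\psi_-$ solve $-y''+qy=\lambda y$
with data $e_2^+$ and $e_1^-$. Their Wronskian is $w=\det(e_2^+,e_1^-)$. Put
\begin{equation}\label{green}
G(x,x')=\frac{\psi_-(\min\{x,x'\})\,\psi_+(\max\{x,x'\})}{w}.
\end{equation}
By Lemma~\ref{bloch}~ii), neither $G$ nor the zero set of $w$ depends on the
choice of the vectors. So both are defined globally on $\Lambda$.

\begin{lemma}\label{poles}
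The zeros of $w$ on $\Lambda^{(1)}$ are the eigenvalues of $T$ outside $\Sigma$.
The function $A$ extends meromorphically to $\Lambda$, and its poles are exactly
the zeros of $w$.
\end{lemma}

\begin{proof}
On $\Lambda^{(1)}$ the solutions lying in $L^2(\R_\pm)$ are the multiples of
$\psi_\pm$, by Lemma~\ref{bloch}~i). This proves the first claim. In particular,
for nonreal $\lambda$ on this sheet $w\ne0$, and \eqref{green} is the usual
kernel of $(T-\lambda)^{-1}$. As $\Lambda$ is connected, the zeros of $w$ are
isolated.

The kernel $\eta(x)G(x,x')\eta(x')$ now gives the continuation. Locally it defines
an operator $N/w$, where $N$ is holomorphic in the Hilbert--Schmidt norm. The
operator $N$ is never zero, because $\psi_\pm$ are nonzero solutions and so have
only isolated zeros in $x$. Hence every zero of $w$ is a pole, and there are no
other poles.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
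i) By Lemma~\ref{swap}, the spectra of $T$ and $\wt T$ in a gap consist of at most
two eigenvalues altogether. By Lemma~\ref{bloch}~i), $T$ has no eigenvalue in
$\Sigma$.

Let $\lambda\in\Sigma_2$. Then \eqref{hill} with $j=2$ has a nonzero solution $y$
with $|y|$ and $|y'|$ periodic. Take $0\ne f\in C_0^\infty(\R_+)$ and
$y_k=f(\cdot/k)y$. Then $\|y_k\|\to\infty$, while
$\|(T-\lambda)y_k\|=O(k^{-1/2})$. So $\lambda\in\sigma(T)$. The same argument on
$\R_-$ applies to $\Sigma_1$.

Let $f\in C_0^\infty(\R)$, and take $\eta=1$ on its support. By
Lemma~\ref{poles}, the function $((T-\lambda)^{-1}f,f)=(Af,f)$ extends
continuously from the upper half-plane to the real line, apart from a discrete
set. By Stieltjes inversion, the spectral measure of $f$ is absolutely continuous
off that set. Such $f$ are dense, so $\sigma_{sc}(T)=\emptyset$. Therefore $T$ is
purely absolutely continuous on $\Sigma\subset\sigma(T)$. Since $\Sigma$ is the
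closure of its interior, $\sigma_{ac}(T)=\Sigma$.

ii) The first statement is in Lemma~\ref{poles}. Applied to $\wt T$, the same lemma
shows that its poles are the zeros of $\wt w=\det(e_1^+,e_2^-)$. By
\eqref{sheets}, $e_j^\pm(\lambda^{(2)})$ is parallel to $e_j^\mp(\lambda^{(1)})$.
Hence $\wt w(\lambda^{(2)})=0$ if and only if $w(\lambda^{(1)})=0$, that is, if
and only if $\lambda$ is an eigenvalue of $T$.

iii) For a dislocation, $M_1$ and $M_2$ are conjugate. So $\rho_1=\rho_2$, and
$\Lambda$ is the surface of $\sqrt{\Delta^2-1}$. For a half-solid,
$\Sigma_1=[s,\infty)$. If $p\not\equiv s$, then $\Sigma_2\ne\Sigma_1$ by
Lemma~\ref{borg}, so there are four sheets.
\end{proof}

\section{Dislocations}

\begin{proof}[\bf Proof of Theorem \ref{disl}]
Use the local parameter $z$ on $\Lambda$ given by $\lambda=\alpha\mp z^2$, with
$z>0$ on the first sheet. Then $\rho_1=\rho_2=(-1)^ne^{-\kappa(z)}$, where
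$\cosh\kappa=(-1)^n\Delta(\lambda)$. Thus $\kappa$ is odd and
$\kappa=\beta z+O(z^3)$.

Let $\psi(x,z)$ solve $-y''+py=\lambda y$ with the data $e_1^+(z)$ constructed in
Lemma~\ref{bloch}. It is real for real $z$, and after multiplication by a real
constant $\psi(\cdot,0)=\Psi$. We may take for $e_1^-$ the data of
$\psi(\cdot,-z)$, and for $e_2^+$ the data of $\psi(\cdot+t,z)$. Then
$w(z,t)=\psi(t,z)\psi'(0,-z)-\psi'(t,z)\psi(0,-z)$, and therefore
\begin{equation}\label{wt}
\begin{gathered}
w(z,t)=w(z,0)+\int_0^tK(x,z)\,dx,\\
K(x,z)=\psi'(x,z)\psi'(0,-z)-(p(x)-\lambda)\psi(x,z)\psi(0,-z).
\end{gathered}
\end{equation}
To find $w(z,0)$, put $h=\psi\Psi'-\psi'\Psi$. We have $h'=\mp z^2\psi\Psi$ and
$h(1,z)=e^{-\kappa}h(0,z)$. Integration over $[0,1]$ gives
$h(0,z)=\pm z/\beta+O(z^2)$. The function $w(z,0)$ is odd, and its derivative at
$0$ is $2h_z(0,0)$. So
\begin{equation}\label{w0}
w(z,0)=\pm 2z/\beta+O(z^3).
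\end{equation}

The functions $w$ and $w_z$ are continuous in $(z,t)$. By the implicit function
theorem, the real zeros of $w$ near the origin form the graph of a continuous
function $z(t)$ with $z(0)=0$. It is analytic if $p$ is. By Lemma~\ref{poles}, it
gives an eigenvalue when $z(t)>0$ and a resonance when $z(t)<0$. Near the origin
$|w_z|$ is bounded below and $|K|\le C(1+|p|)$, so
\[
|z(t)-z(t')|\le C\Bigl|\int_{t'}^t(1+|p|)\,dx\Bigr| .
\]
Hence $z$ is absolutely continuous, $z'\in L^2$, and $z(t)=O(|t|^{1/2})$.

Now let $z=z(t)$ and $|x|\le|t|$. Since $p\in L^2(\T)$, we have
\[
\psi(x,z)=\psi(0,z)+O(t),\qquad \psi'(x,z)=\psi'(0,z)+O(|t|^{1/2}),
\]
and likewise for $\Psi$. The products $\psi(0,z)\psi(0,-z)$ and
$\psi'(0,z)\psi'(0,-z)$ are even in $z$. So they differ from $\Psi(0)^2$ and
$\Psi'(0)^2$ by $O(z^2)=O(t)$. Consequently
\[
K(x,z)=\mp L(x)+O\bigl(|t|^{1/2}+|t|\,|p(x)|\bigr).
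\]
Together with \eqref{wt} and \eqref{w0}, this proves \eqref{as1}.

If $\Psi(0)=0$, then \eqref{as1} gives $z=O(t)$. Hence $\psi(x,z)$ and
$\psi(0,-z)$ are $O(t)$, and $\psi'(x,z)=\psi'(0,z)+O(|t|^{3/2})$. Now
$K=\Psi'(0)^2+O(|t|^{3/2}+t^2|p(x)|)$, and \eqref{wt}, \eqref{w0} give
\eqref{as2}.
\end{proof}

\bigskip
\noindent{\bf References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[ASSW] Aizenman M., Schanz H., Smilansky U., Warzel S.: Edge switching
transformations of quantum graphs. arXiv:1710.07958.

[B] Borg G.: Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe.
Acta Math. 78, 1--96 (1946).

[BES] Brown B.M., Eastham M.S.P., Schmidt K.M.: Periodic Differential Operators.
Basel: Birkh\"auser, 2013.

[DS] Davies E.B., Simon B.: Scattering theory for systems with different spatial
asymptotics on the left and right. Commun. Math. Phys. 63, 277--301 (1978).

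[DPR] Dohnal T., Plum M., Reichel W.: Localized modes of the linear periodic
Schr\"odinger operator with a nonlocal perturbation. arXiv:0811.4514.

[F] Felbacq D.: Maslov indices of Cauchy lines in one-dimensional periodic and
aperiodic media. arXiv:2611.09419.

[G] Gontier D.: Edge states in ordinary differential equations for dislocations.
arXiv:1908.01377.

[HK] Hempel R., Kohlmann M.: A variational approach to dislocation problems for
periodic Schr\"odinger operators. arXiv:1009.3581.

[H] Hochstadt H.: On the determination of a Hill's equation from its spectrum.
Arch. Rational Mech. Anal. 19, 353--362 (1965).

[K] Korotyaev E.: Schr\"odinger operator with a junction of two 1-dimensional
periodic potentials. Asymptot. Anal. 45 (2005); arXiv:math/0507295.

[K1] Korotyaev E.: Lattice dislocations in a 1-dimensional model.
Commun. Math. Phys. 213, 471--489 (2000).

[Kr] Krein M.G.: The theory of self-adjoint extensions of semi-bounded Hermitian
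operators and its applications, I. Mat. Sbornik 20 (1947).

[W] Weidmann J.: Spectral Theory of Ordinary Differential Operators.
Lecture Notes in Math. 1258. Berlin: Springer, 1987.

\endgroup
\end{document}
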